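\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Lscr}{\mathcal{L}}
\newcommand{\Nscr}{\mathcal{N}}
\newcommand{\Qscr}{\mathcal{Q}}
\newcommand{\Sscr}{\mathcal{S}}
\newcommand{\Tscr}{\mathcal{T}}
\newcommand{\Xscr}{\mathcal{X}}

\begin{document}

\title{A short proof of an integrality gap below 3.5\\ for disjoint cycles in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schlomberg proved that the packing LP of an uncrossable cycle family in a planar graph has integrality gap at most $(20+\sqrt{130})/9\approx 3.489$, for vertex-disjoint as well as edge-disjoint packing.
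We give a simpler proof, which yields the slightly smaller constant $3.484$.

Our rounding algorithm repeatedly takes a single cycle whose neighbourhood has minimum LP value.
It is analysed by one application of Euler's formula to an auxiliary plane graph.
This replaces both the inductive Structure Lemma and the Four Colour Theorem in the earlier proof, and it covers the two kinds of packing at once.
\end{abstract}

\section{Introduction}

Let $\Cscr$ be a family of cycles in a directed or undirected graph $G=(V,E)$.
In the Cycle Packing Problem we look for as many pairwise disjoint members of $\Cscr$ as possible.
For vertex-disjoint cycles the standard relaxation is
\begin{equation}\label{eq:lp}
\max\Big\{\sum_{C\in\Cscr}x_C \;:\; \sum_{C\in\Cscr:\,v\in C}x_C\le 1\ \ (v\in V),\ \ x\ge 0\Big\},
\end{equation}
and for edge-disjoint cycles it is
\begin{equation}\label{eq:lp_edge}
\max\Big\{\sum_{C\in\Cscr}x_C \;:\; \sum_{C\in\Cscr:\,e\in C}x_C\le 1\ \ (e\in E),\ \ x\ge 0\Big\}.
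\end{equation}
The family may be exponentially large, so algorithms access it through an oracle.

\begin{definition}[\cite{STV}]
A \emph{weight oracle} for $\Cscr$ receives non-negative edge weights and returns a member of $\Cscr$ of minimum total weight.
\end{definition}

Constant bounds on the integrality gaps are known when $G$ is planar and $\Cscr$ has the following exchange property.

\begin{definition}[Goemans, Williamson~\cite{GW}]
The family $\Cscr$ is \emph{uncrossable} if, whenever $C_1,C_2\in\Cscr$ and a subpath $P_2$ of $C_2$ meets $C_1$ only in its endpoints, some subpath $P_1$ of $C_1$ joining these endpoints is such that $P_1+P_2\in\Cscr$ and the edge set $(C_1-P_1)+(C_2-P_2)$ includes a member of $\Cscr$.
\end{definition}

In this setting Schlomberg, Thiele and Vygen~\cite{STV} bounded the gap of~\eqref{eq:lp} by $5$ and, extending work of Garg, Kumar and Seb\H{o}~\cite{GKS}, the gap of~\eqref{eq:lp_edge} by $4$.
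Schlomberg~\cite{Sch} lowered both bounds to $\frac{20+\sqrt{130}}{9}=3.4890\ldots$\,.
We reprove his theorem in a slightly stronger form.

\begin{theorem}\label{thm:main}
Let $\Cscr$ be an uncrossable family of cycles in a planar graph.
Each of the LPs~\eqref{eq:lp} and~\eqref{eq:lp_edge} has an integral solution whose value is at least $\frac{1}{3.484}>\frac{9}{20+\sqrt{130}}$ times the optimum.
Given a weight oracle for $\Cscr$, such a solution can be found in polynomial time.
\end{theorem}

As in~\cite{Sch}, we take from~\cite{STV} that the LPs have optimum solutions with laminar support.
Beyond this we use only Euler's formula and elementary plane topology.

\subsection{The Erd\H{o}s--P\'osa ratio}

An integral solution to the dual of~\eqref{eq:lp} or~\eqref{eq:lp_edge} is a \emph{transversal}, that is, a set of vertices or edges meeting every member of $\Cscr$.
For uncrossable families in planar graphs, Berman and Yaroslavtsev~\cite{BY} showed that a minimum transversal has size at most $2.4$ times the LP value.
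As in~\cite{STV,Sch}, the two bounds can be multiplied.

\begin{corollary}
Let $\Cscr$ be an uncrossable family of cycles in a planar graph, and let $\nu$ be the maximum number of vertex-disjoint (edge-disjoint) cycles in $\Cscr$.
Then $\Cscr$ has a vertex (edge) transversal of size at most $2.4\cdot 3.484\,\nu\le 8.37\,\nu$.
\end{corollary}

\subsection{New techniques}

The proof in~\cite{Sch} has two stages.%
\footnote{The subject is also treated in Schlomberg's dissertation~\cite{Thesis}, whose text we have not been able to consult. Our comparisons refer to~\cite{Sch}.}
Its Structure Lemma, proved by an induction involving homotopy classes of contacts between cycles, shows that the other cycles meeting a one-sided cycle have total LP value at most $3$ on average.
This gives the bound $4$.
The second stage rounds many cycles at once.
It needs another covering lemma, the Four Colour Theorem, and an integration over thresholds that balances three rounding rules.

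We show that rounding one cycle at a time is enough.
The following example explains why the average misses this.
Let the cycles have value $\frac12$ and touch like the vertices of a large planar triangulation.
A cycle and its neighbours then have total value close to $3.5$ on average, but a cycle of degree at most five gives at most $3$.
So around a cycle of large value one should count neighbours, while around a cycle of small value one should add up their values.
A discharging rule lets us do both in the same graph.

Several ingredients come from earlier work.
Greedy rounding is from~\cite{STV}.
So is the idea of a plane graph on the one-sided cycles whose edges continue into the cycles that they touch.
Our preprocessing is a variant of the removal of redundant cycles in~\cite{Sch}.
Replacing a shared vertex by a polygon appears in~\cite{Sch} for families in which all cycles are one-sided, and our budget of $3$ per one-sided cycle is that of the Structure Lemma.
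Discharging itself is classical.
The new parts are the construction of the polygons for arbitrary laminar families (Lemma~\ref{lem:polygons}) and the face-by-face accounting in Sections~\ref{sec:items} and~\ref{sec:discharging}.

\subsection{Examples of uncrossable cycle families}

Theorem~\ref{thm:main} applies to all cycles of a planar graph or digraph, and to the odd cycles of a planar graph.
It also applies to the cycles of a planar graph that use exactly one edge from a given demand set, which is the fully planar Disjoint Paths Problem.
Uncrossability and weight oracles for these families are established in~\cite{STV}.
For some of them, special arguments give better Erd\H{o}s--P\'osa ratios; see the survey in the introduction of~\cite{Sch} and, for odd cycles, Puhlmann and Schlomberg~\cite{PS}.

\section{Preliminaries}

Fix an embedding of $G$ in the sphere and one of the two LPs.
A \emph{resource} is a vertex in the case of~\eqref{eq:lp} and an edge in the case of~\eqref{eq:lp_edge}.

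\begin{definition}
The \emph{sides} of a simple closed curve, or of a cycle of $G$, are the two open regions into which it divides the sphere.
A family of cycles is \emph{laminar} if of any two members, one has a side that is disjoint from a side of the other.
\end{definition}

\begin{lemma}[Schlomberg, Thiele, Vygen~\cite{STV}]\label{lem:uncross}
If $\Cscr$ is an uncrossable family in a planar graph, then each of~\eqref{eq:lp} and~\eqref{eq:lp_edge} has an optimum solution whose support is laminar.
With a weight oracle for $\Cscr$, one can be computed in polynomial time.
\end{lemma}

It is convenient to pull the cycles of a laminar family apart in the usual way.
After this step the two LPs look the same.

\begin{lemma}\label{lem:curves}
The cycles of a laminar family can be represented by disjoint simple closed curves on the sphere, and the resources by disjoint closed discs, such that a curve crosses a disc in a single chord if the cycle contains the resource, and avoids the disc otherwise.
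\end{lemma}
\begin{proof}
Thicken the vertices to discs and the edges to strips.
Orient an edge $e$ arbitrarily.
By laminarity, the left sides of the cycles through $e$ form a chain under inclusion.
Draw these cycles along the strip from left to right in increasing order.
In the disc of a vertex $v$, join the two strands of each cycle through $v$ by a straight chord.

Let $C_1,C_2$ be cycles through $v$ with disjoint sides $S_1,S_2$.
These sides occupy disjoint sectors at $v$, and in a common strip $C_1$ is drawn nearer to $S_1$ than $C_2$ is.
So the endpoints of the two chords do not alternate, and the curves are disjoint.
Represent a vertex by its disc, or an edge by a short piece of its strip.
\end{proof}

\section{Bounding the integrality gap}

Let $x$ be a feasible LP solution with support $\Lscr$.
The \emph{mass} of $\Ascr\subseteq\Lscr$ is $x(\Ascr):=\sum_{C\in\Ascr}x_C$.

\begin{definition}
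Two cycles are \emph{neighbours} if they share a resource.
For $C\in\Lscr$, let $\Nscr(C)$ consist of $C$ and its neighbours in $\Lscr$.
We say that $C$ \emph{dominates} $A\in\Nscr(C)\setminus\{C\}$ if $A$ contains every resource that $C$ shares with another cycle of $\Lscr$.
The solution $x$ is \emph{reduced} if no cycle of $\Lscr$ dominates another.
\end{definition}

Algorithm~\ref{alg} rests on the following lemma, which is proved in Section~\ref{sec:proof}.

\begin{lemma}[Neighbourhood Lemma]\label{lem:key}
If $x\ne0$ is a reduced feasible solution with laminar support, then $x(\Nscr(C))\le 3.484$ for some cycle $C$ in the support.
\end{lemma}

\begin{algorithm}[ht]
\caption{Rounding one cycle at a time}\label{alg}
\begin{algorithmic}[1]
\State Let $x$ be an optimum LP solution with laminar support.
\While{$x\neq0$}
  \If{a cycle $C$ of the support dominates another cycle $A$}
    \State\label{step:shift} Set $x_C:=x_C+x_A$ and $x_A:=0$.
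  \Else
    \State\label{step:pick} Output a cycle $C$ of the support minimizing $x(\Nscr(C))$, and set $x$ to $0$ on $\Nscr(C)$.
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg}, starting from the solution of Lemma~\ref{lem:uncross}.
Step~\ref{step:shift} preserves the total mass.
It increases the load only on resources that lie in no cycle of the support except $C$.
Their new load is $x_C+x_A$, which is at most $1$ because $C$ and $A$ are neighbours.
So $x$ stays feasible.

Every iteration shrinks the support.
Hence the support stays laminar, the output cycles are pairwise disjoint, and the running time is polynomial.
By Lemma~\ref{lem:key}, each execution of step~\ref{step:pick} outputs one cycle and removes mass at most $3.484$.
\end{proof}

\section{Proof of the Neighbourhood Lemma}\label{sec:proof}

Suppose that $x(\Nscr(C))>3.484$ for every $C$ in the support $\Lscr$.
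By restricting $x$ to one component, we may assume that the neighbour relation on $\Lscr$ is connected.
There are at least two cycles, since $x_C\le1$.
We identify the cycles with the curves of Lemma~\ref{lem:curves}.
A \emph{site} is the disc of a resource shared by at least two cycles.
The set of curves meeting a site $D$ is denoted by $\Tscr_D$, so $x(\Tscr_D)\le1$.

A side is \emph{empty} if it contains no curve, and a curve with an empty side is \emph{one-sided}.
Every side includes an empty side.
Place a point, called a \emph{node}, in each empty side, and let $n$ be the number of nodes.
We use the same letter for a node and its one-sided curve.

For distinct nodes $a,b$, let $[a,b]$ be the set of curves separating them, and put
\[
\Sscr_{ab}:=\Nscr(a)\cap[a,b].
\]
The curves of $[a,b]$ are nested, so they are linearly ordered from the curve $a$ to the curve $b$.
A site that meets two of them meets all those in between.
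Applying this to $a$ and the last member of $\Sscr_{ab}$, we get:
\begin{equation}\label{eq:segment}
\text{$\Sscr_{ab}$ is an initial segment of $[a,b]$, and $\Sscr_{ab}\subseteq\Tscr_D$ for some site $D$.}
\end{equation}

\subsection{The auxiliary graph}

An \emph{end} of a disc $D$ is a side $S$ of a curve meeting $D$ such that no curve inside $S$ meets $D$.
A site has at least two ends.
They are pairwise disjoint and cyclically ordered around the site.

\begin{lemma}\label{lem:polygons}
The sites $D$ can be enlarged to discs $P_D$ that intersect each other only in nodes, such that $P_D$ contains exactly one node from each end of $D$ and no other node.
These nodes lie on the boundary of $P_D$, in the cyclic order of the ends.
\end{lemma}
\begin{proof}
We enlarge the discs step by step.
They stay disjoint, and each of them meets each curve in at most one chord.
Suppose that a disc $D$ has a non-empty end $S$, bounded by the curve $A$.
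As the neighbour relation is connected, some disc meets both $A$ and a curve inside $S$.
Starting in $D$, walk along $A$ just inside $S$ up to the first such disc, going around the discs of which $S$ is an end.
Then follow the boundary of that disc into $S$ until it meets a curve $A'$, and cross $A'$.
Add a thin strip along this walk to $D$.

This replaces the end $S$ by a side of $A'$ properly contained in $S$, and changes no other end.
So after finitely many steps all ends are empty.
Finally, inside each empty side, stretch the discs that enter it to its node.
\end{proof}

We view $P_D$ as a polygon whose \emph{corners} are its nodes; it may have only two corners.
A corner is \emph{near} if its curve belongs to $\Tscr_D$, and \emph{far} otherwise.
Every one-sided curve in $\Tscr_D$ is a near corner, because its empty side is an end of $D$.
We need two properties.
\begin{itemize}
\item[(P1)] Each curve in $\Tscr_D$ splits the corners of $P_D$ into two non-empty cyclic intervals.
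\item[(P2)] A curve that separates a near corner from another near corner, or from two other corners, belongs to $\Tscr_D$.
\end{itemize}
For (P1), note that the chord of the curve splits the ends of $D$ in this way.
For (P2), note that a curve outside $\Tscr_D$ has a side that avoids $D$, and hence all curves of $\Tscr_D$.
If this side contains a corner, then it lies within the end containing that corner, and this end is not empty.
So the side contains at most one corner, and no near one.

We now define a plane multigraph $H$ on the nodes; see Figure~\ref{fig:polygon}.
Start with the boundary edges of all polygons.
A \emph{gap} is a maximal run of far corners in a polygon that has a near corner.
If $P_D$ has at least two near corners, cut off each gap by a diagonal between the two near corners next to it.
This divides $P_D$ into an \emph{inner face}, whose corners are the near corners, and one \emph{gap face} for each gap.
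If $P_D$ has exactly one near corner, then $P_D$ itself is a gap face.
The \emph{special} faces are all inner faces and those gap faces that have length at least four.

Finally, add edges in non-special faces, without creating loops, until $H$ is connected and every non-special face has length two or three.
This is possible because four consecutive corners $a,b,c,d$ of a face cannot satisfy both $a=c$ and $b=d$, by the Jordan curve theorem.
Parallel edges are kept.
With $|F|$ denoting the length of a face $F$, Euler's formula gives
\begin{equation}\label{eq:euler}
\sum_F(|F|-2)=2n-4.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.1,thick]
\coordinate (A) at (175:1);
\coordinate (P) at (120:1);
\coordinate (Q) at (60:1);
\coordinate (B) at (5:1);
\coordinate (C) at (-42:1);
\coordinate (R) at (-90:1);
\coordinate (E) at (-138:1);
\fill[black!8] (A)--(B)--(C)--(E)--cycle;
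\fill[black!20] (A)--(P)--(Q)--(B)--cycle;
\draw (A)--(P)--(Q)--(B)--(C)--(R)--(E)--cycle;
\draw[dashed] (A)--(B);
\draw[dashed] (C)--(E);
\foreach \pt in {A,B,C,E} \filldraw (\pt) circle (0.04);
\foreach \pt in {P,Q,R} \filldraw[fill=white] (\pt) circle (0.04);
\node at (175:1.15) {$a$};
\node at (120:1.17) {$p_1$};
\node at (60:1.17) {$p_2$};
\node at (5:1.15) {$b$};
\node at (0,0.47) {gap face};
\node at (0,-0.28) {inner face};
\end{tikzpicture}
\caption{A polygon $P_D$ with four near corners (black) and three far corners (white).
The two shaded faces are special.
The gap face at the bottom is a triangle, so it is not special.}
\label{fig:polygon}
\end{figure}

\subsection{Distributing the neighbours to the faces}\label{sec:items}

Each node $a$ receives a cyclic \emph{list} of sets of curves.
Going around $a$, write down $\Sscr_{ab}$ for every edge $ab$ of $H$.
When passing through a special face in a polygon $P_D$ of which $a$ is a near corner, write down one more set:
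\begin{itemize}
\item in a gap face, the set $\Tscr_D$;
\item in an inner face, the set $\Tscr_D^a$, which arises from $\Tscr_D$ by deleting every curve for which one of the two intervals in (P1) lies within a gap next to $a$.
\end{itemize}
Each set in the list contains $a$ and has mass at most $1$.

\begin{lemma}\label{lem:list}
Every $N\in\Nscr(a)\setminus\{a\}$ belongs to some set in the list of $a$, but not to all of them.
\end{lemma}
\begin{proof}
Let $D$ be a site met by $a$ and $N$, so that $a$ is a near corner of $P_D$.
Suppose that one of the two intervals of $N$ lies within a gap next to $a$.
If the face of this gap is special, then $\Tscr_D$ is in the list.
If it is not, then $a$ is adjacent to every corner $p$ of the gap, and $N\in\Sscr_{ap}$ for one of them.
If there is no such gap, then $P_D$ has a second near corner and hence an inner face, and $N\in\Tscr_D^a$.

Now suppose that $N\in[a,b]$ for every edge $ab$ of $H$.
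The curves that precede $N$ in $[a,b]$ do not depend on $b$, so all these sets $[a,b]$ have the same second member $A$.
Let $D$ be any site met by $a$, and let $b$ be the corner following $a$ on $P_D$.
The curve bounding the end of $D$ that contains $b$ belongs to $[a,b]\setminus\{a\}$ and meets $D$.
Hence $A$ meets $D$.
Thus $a$ dominates $A$, although $x$ is reduced.
\end{proof}

We read all lists once clockwise and once counterclockwise.
Whenever a set $\Xscr$ in the list of $a$ is directly followed by $\Xscr'$, we call $\Xscr\setminus\Xscr'$ an \emph{item} of $a$.
The item is assigned to the face in which this step takes place.
By Lemma~\ref{lem:list}, in each of the two orientations the items of $a$ cover $\Nscr(a)\setminus\{a\}$.
No item of $a$ contains $a$.
Hence, in each orientation,
\begin{equation}\label{eq:items}
\text{the items of $a$ have mass at most $1-x_a$ each, and more than $3.484-x_a$ in total.}
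\end{equation}

The next lemma compares items of different nodes.

\begin{lemma}\label{lem:triple}
Let $a,b,c$ be distinct nodes.
Put $\Qscr_{ab}:=\Sscr_{ab}\setminus[a,c]$ and $f_{ab}:=x(\Qscr_{ab})$, and likewise for the other permutations of $a,b,c$.
Then
\[
f_{ab}+f_{ba}\le1\qquad\text{and}\qquad f_{ab}+f_{bc}\le1.
\]
If $a$ and $b$ are not neighbours, then $f_{ab}+f_{ba}\le1-\min\{x_a,x_b\}$.
\end{lemma}
\begin{proof}
Let $\Bscr$ be the set of curves that separate $b$ from both $a$ and $c$.
Then $\Qscr_{ab}=\Nscr(a)\cap\Bscr$.
So $f_{ab}\le x(\Bscr)$, and $f_{ab}\le x(\Bscr)-x_b$ if $a$ and $b$ are not neighbours.

Let $u\in\{a,c\}$.
Then $\Bscr$ is an initial segment of $[b,u]$, and $\Qscr_{bu}=\Sscr_{bu}\setminus\Bscr$.
If $\Qscr_{bu}\ne\emptyset$, then~\eqref{eq:segment} gives $\Bscr\subseteq\Sscr_{bu}$ and $x(\Bscr)+f_{bu}\le1$, which implies the claims.
If $\Qscr_{bu}=\emptyset$, they follow from $f_{ab}\le1-x_a$.
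\end{proof}

\subsection{Discharging}\label{sec:discharging}

Call a node $a$ \emph{heavy} if $x_a>0.484$, and \emph{light} otherwise.
Empty items have \emph{charge} $0$.
A non-empty item of $a$ with mass $f$ has charge
\[
\min\{f,\ 0.84\}\quad\text{if $a$ is light},\qquad\qquad
\min\{f+0.08,\ 0.5\}\quad\text{if $a$ is heavy}.
\]
So one item has charge at most $0.84$.
Two items of total mass at most $1$ have total charge at most $1.08$, because either both belong to heavy nodes or at most one gains $0.08$.
We count the total charge first by nodes and then by faces.

\begin{lemma}\label{lem:nodes}
In each orientation, the items of a node $a$ have total charge at least $3$.
\end{lemma}
\begin{proof}
We use~\eqref{eq:items} and write $y:=x_a$.
Call an item \emph{full} if it has the largest allowed charge, that is, $0.84$ if $a$ is light and $0.5$ if $a$ is heavy.
Let $j$ be the number of full items.

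Let $a$ be light.
The total mass exceeds $3$, so we are done if $j=0$ or $j\ge4$.
Otherwise $y\le0.16$, and the mass of each full item exceeds its charge by at most $0.16-y$.
The total charge is then more than $3.484-y-3(0.16-y)>3$.

Let $a$ be heavy.
We are done if $j\ge6$.
If $1\le j\le5$, the items that are not full have total mass more than
\[
3.484-y-j(1-y)\;=\;2.484-(j-1)(1-y)\;\ge\;3-0.516j\;>\;0.
\]
So one of them is non-empty, and the total charge exceeds $0.5j+(3-0.516j)+0.08\ge3$.
If $j=0$, every item has mass less than $0.42$.
After omitting any one item, the total mass still exceeds $2.484>5\cdot0.42$.
So there are at least seven non-empty items, and the total charge exceeds $2.484+7\cdot0.08>3$.
\end{proof}

\begin{lemma}\label{lem:faces}
The items assigned to a face $F$, in both orientations together, have total charge at most $3(|F|-2)$.
\end{lemma}
\begin{proof}
\emph{Non-special faces.}
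If $|F|=2$, all items are empty.
If $F$ is a triangle with corners $a,b,c$, its items are the six sets of Lemma~\ref{lem:triple}, and their total mass is at most $3$.
This settles the case of three light corners.
If all corners are heavy, each item has charge at most $0.5$.
If only $a$ is heavy, its two items have total charge at most $1$, and for the other four we have $f_{bc}+f_{ca}\le1$ and $f_{cb}+f_{ba}\le1$.

Now let exactly $a$ and $b$ be heavy.
If they are neighbours, then $[a,b]=\Sscr_{ab}$ has mass at most $1$.
The two items of $c$ are disjoint subsets of $[a,b]$, so the total charge is at most $4\cdot0.5+1=3$.
If they are not neighbours, then by Lemma~\ref{lem:triple} the total charge is at most $3-0.484+4\cdot0.08<3$.

\medskip
For a special face $F$ in a polygon $P_D$, we bound the charge in each orientation by $\frac32(|F|-2)$.
Fix an orientation.
Traverse $F$ in the direction for which the list of each corner passes through $F$ from the outgoing edge to the incoming edge.

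\medskip
\emph{Inner faces.}
Let $a_1,\dots,a_r$ be the corners in this order, with indices modulo $r$.
By (P2) we have $[a_i,a_{i\pm1}]\subseteq\Tscr_D^{a_i}$.
So the only item at $a_i$ that can be non-empty is $\Tscr_D^{a_i}\setminus[a_i,a_{i-1}]$.
Each curve of $\Tscr_D$ is missing from at least two of these $r$ items.
Indeed, if both of its intervals contain near corners, then it lies in $[a_i,a_{i-1}]$ for two indices $i$.
Otherwise one of its intervals lies within a gap, and the curve was deleted from $\Tscr_D^{a_i}$ for the two corners $a_i$ next to that gap.

Hence the total mass is at most $r-2$.
For $r=2$ the charge is $0$.
For $r\ge3$ it is at most $r-2+0.08r\le\frac32(r-2)$.

\medskip
\emph{Gap faces of length at least four.}
Let the gap be $p_1,\dots,p_k$, preceded by the near corner $a$ and followed by the near corner $b$.
Here $k\ge2$, and possibly $a=b$.
A far corner has one item and a near corner has two.
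If $a\neq b$, the item $\Sscr_{ba}\setminus\Tscr_D$ is empty by (P2), and we discard it.
In both cases $|F|+1$ items remain.
Four of them form two pairs, each of total mass at most $1$:
\begin{itemize}
\item The first pair is $\Sscr_{ap_1}\setminus\Tscr_D$ and $\Sscr_{p_1p_2}\setminus[p_1,a]$.
By (P2), the former is a subset of $\Sscr_{ap_1}\setminus[a,p_2]$.
So Lemma~\ref{lem:triple} applies to the nodes $a,p_1,p_2$.
\item The second pair is $\Sscr_{p_kb}\setminus[p_k,p_{k-1}]$ and $\Tscr_D\setminus[b,p_k]$.
These sets are disjoint.
The curves in the former separate $b$ from both $p_k$ and $p_{k-1}$, so by (P2) both sets lie in $\Tscr_D$.
\end{itemize}
The total charge is therefore at most
\[
2\cdot1.08+0.84\,(|F|-3)\;=\;3+0.84\,(|F|-4)\;\le\;\tfrac32(|F|-2).\qedhere
\]
\end{proof}

By Lemma~\ref{lem:nodes}, the items of both orientations have total charge at least $6n$.
By Lemma~\ref{lem:faces} and~\eqref{eq:euler}, they have total charge at most $3(2n-4)=6n-12$.
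This contradiction proves Lemma~\ref{lem:key} and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
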